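\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wt}{wt}

\title{A short computation of the parameters of a family of\\ Quantum LDPC codes from Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Couvreur, Delfosse and Z\'emor proved that, for odd $n$, the Cayley graph of $\F_2^n$ generated by the canonical basis and the all-one vector yields a Quantum code with parameters $[[2^n,2^{\frac{n+1}{2}},2^{\frac{n-1}{2}}]]$. We give a short, self-contained proof. It rests on one identity in the group algebra, which shows that each code of the family is a homological product of the preceding one with the $[[4,2,2]]$ code. The proof also applies to other classical codes than the repetition code: tripling any coordinate of the classical code doubles both the dimension and the minimum distance of the Quantum code.
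\end{abstract}

\section{Introduction}

The minimum distance of a classical LDPC code is the least weight of a nonzero word satisfying the parity checks. For a Quantum LDPC code of CSS type \cite{CS96,Ste96}, the checks are themselves such words, of very low weight, and they must be disregarded together with all their sums. This makes exact distances hard to obtain. The most familiar computations, beginning with that for the toric code \cite{Kit03}, rely on a topological or product structure which is built into the code.

No such structure is apparent in the construction of MacKay, Mitchison and Shokrollahi \cite{MMS}. Here the columns of a parity-check matrix of a classical code of even length serve as the generators of a Cayley graph, and the adjacency matrix of this graph supplies the Quantum checks. These authors asked for the parameters when the classical code is a repetition code. The answer is the main result of Couvreur, Delfosse and Z\'emor \cite[Theorem 18]{CDZ13}: the repetition code of even length $n+1$ gives
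$$
[[N=2^n,\ K=2^{\frac{n+1}{2}},\ D=2^{\frac{n-1}{2}}]].
$$
A separate result of \cite{CDZ13}, which we do not revisit, is a lower bound on $D$ for general classical codes. Delfosse, Li and Thomass\'e \cite{DLT14} improved it, but their bound stays far below the value above. Barg and Z\'emor \cite{BZ22} applied the results on the repetition code to storage codes, and in that setting, where only the rank matters, Barg, Schwartz and Yohananov \cite{BSY} gave a further rank computation by blocks. We know of no proof of the full theorem other than the original one.

That proof is an induction from $n$ to $n+2$ in which words are cut into four blocks and weights are bounded by the triangle inequality. We retain these ingredients. Its difficulty comes from the uneven coupling of the blocks, some through the identity and others through an antidiagonal matrix. Our observation is that a different choice of blocks, together with a permutation of the rows, turns the adjacency matrix into
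\begin{equation}\label{eq:blocks}
\begin{pmatrix}
A+I&I&I&I\\ I&A+I&I&I\\ I&I&A+I&I\\ I&I&I&A+I
\end{pmatrix},
\end{equation}
where $A$ defines the preceding code. The four blocks now play the same role, and the induction step uses nothing about $A$ except $A^2=0$. One explicit isomorphism then gives both $K$ and $D$. It replaces the lemmas on the antidiagonal matrix, the parametrisation of the kernel through a linear section, the reduction of words to two types, and the two corresponding distance estimates of \cite[\S 6]{CDZ13}, the second of which had to be corrected after publication.

In the terminology of Bravyi and Hastings \cite{BH14}, the matrix \eqref{eq:blocks} defines a homological product with the $[[4,2,2]]$ code. The effect of this product is known. The dimension and the upper bound on the distance are special cases of \cite[Lemmas 1 and 2]{BH14}, and the factor $2$ in the lower bound is found in the work of Audoux and Couvreur \cite{AC19}. Delfosse and Hastings \cite{DH21} use a product with the same code to double the dimension and distance of surface codes. What is new here is the recognition of this product inside the Cayley graph construction. The case we need has a direct proof of a few lines, so none of these results is assumed.

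\subsection*{Outline of the article}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:repet} contains the whole proof. Section~\ref{sec:other} applies the same argument to other classical codes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum codes}

A binary code $\mathfrak{C}$ of length $N$ with $\mathfrak{C}\subset\mathfrak{C}^\perp$ defines a CSS code with parameters $[[N,K,D]]$, where $K=\dim \mathfrak{C}^\perp/\mathfrak{C}$ and, if $K>0$, $D$ is the least weight in $\mathfrak{C}^\perp\setminus\mathfrak{C}$.

\subsection{Cayley graphs and the group algebra}

Let $G$ be the group $\F_2^r$, written multiplicatively. As in \cite[\S 2]{CDZ13}, binary words indexed by $G$ are regarded as elements of the group algebra $\F_2[G]$. The weight $\wt(\cc)$ is the number of group elements occurring in $\cc$.

For $\delta\in\F_2[G]$, let $\Ker\delta$ and $\im\delta$ be the kernel and image of multiplication by $\delta$. The matrix of this map is symmetric, so its row space is $\im\delta$ and $(\im\delta)^\perp=\Ker\delta$. When $\delta^2=0$ we therefore have a Quantum code of length $\#G$, with
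$$
H(\delta):=\Ker\delta/\im\delta,\qquad K(\delta)=\dim H(\delta),\qquad
D(\delta)=\min\{\wt(\cc):\cc\in\Ker\delta\setminus\im\delta\}.
$$
We write $[\cc]$ for the class of $\cc\in\Ker\delta$ in $H(\delta)$. Every $p\in G$ is invertible, so $p\delta$ and $\delta$ have the same kernel and image, and \emph{define the same code}.

The adjacency matrix of the Cayley graph with generators $s_1,\dots,s_\ell$ represents multiplication by $\pi=s_1+\dots+s_\ell$. If $\ell$ is even, then $\pi^2=s_1^2+\dots+s_\ell^2=0$, and the Quantum code of the graph is the one defined by $\pi$.

\section{The Quantum code of the repetition code}\label{sec:repet}

Let $G_n$ be the group $\F_2^n$ in multiplicative notation, with canonical basis $X_1,\dots,X_n$. The repetition code of length $n+1$ has a parity-check matrix whose columns are the canonical basis and the all-one vector. For odd $n$, its Quantum code $Q_n$ is thus defined by
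$$
\pi_n:=X_1+\dots+X_n+X_1\cdots X_n\in\F_2[G_n].
$$

\begin{thm}[Couvreur, Delfosse and Z\'emor]\label{thm:main}
For every odd $n$, the code $Q_n$ has parameters
$$
[[2^n,\ 2^{\frac{n+1}{2}},\ 2^{\frac{n-1}{2}}]].
$$
\end{thm}

\subsection{A change of variables}

Put $p:=X_1\cdots X_n$, $a:=pX_{n+1}$ and $b:=pX_{n+2}$, so that $G_{n+2}=G_n\times\{1,a,b,ab\}$. Multiplying $\pi_{n+2}=\pi_n+p+X_{n+1}+X_{n+2}+pX_{n+1}X_{n+2}$ by $p$, we get
\begin{equation}\label{eq:key}
p\,\pi_{n+2}=p\,\pi_n+1+a+b+ab.
\end{equation}
This leads us to consider, for any $G$ and any $\delta\in\F_2[G]$ with $\delta^2=0$,
$$
G':=G\times\{1,a,b,ab\}\simeq G\times\F_2^2,\qquad \delta':=\delta+1+a+b+ab\in\F_2[G'].
$$
Again $\delta'^2=0$. Write $\cc=(\cc_1,\cc_2,\cc_3,\cc_4)$ for the word $\cc_1+\cc_2a+\cc_3b+\cc_4ab$, where $\cc_i\in\F_2[G]$. Its weight is the sum of the weights of the $\cc_i$. Since $1+a+b+ab$ is unchanged on multiplication by $a$ or $b$,
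\begin{equation}\label{eq:action}
(\delta'\cc)_i=\delta\cc_i+(\cc_1+\cc_2+\cc_3+\cc_4),\qquad i=1,\dots,4.
\end{equation}
This is the matrix \eqref{eq:blocks}. In particular,
\begin{equation}\label{eq:kernel}
\cc\in\Ker\delta'\iff \delta\cc_1=\delta\cc_2=\delta\cc_3=\delta\cc_4=\cc_1+\cc_2+\cc_3+\cc_4,
\end{equation}
and for such a word every sum $\cc_i+\cc_j$ lies in $\Ker\delta$.

\subsection{Doubling of the dimension}

\begin{prop}\label{prop:dim}
The linear map
$$
\Phi:\Ker\delta'\longrightarrow H(\delta)^2,\qquad \cc\longmapsto([\cc_1+\cc_2],[\cc_1+\cc_3])
$$
is surjective, with kernel $\im\delta'$. Hence $K(\delta')=2K(\delta)$.
\end{prop}

\begin{proof}
For $\uu,\vv\in\Ker\delta$, the word $(0,\uu,\vv,\uu+\vv)$ satisfies \eqref{eq:kernel} and is sent to $([\uu],[\vv])$. So $\Phi$ is surjective.

If $\cc=\delta'\dd$, then $\cc_i+\cc_j=\delta(\dd_i+\dd_j)$ by \eqref{eq:action}, so $\Phi(\cc)=0$. Conversely, let $\cc\in\Ker\delta'$ satisfy $\cc_1+\cc_2=\delta\uu$ and $\cc_1+\cc_3=\delta\vv$ for some $\uu,\vv\in\F_2[G]$. The blocks of $\dd:=(0,\uu,\vv,\cc_1+\uu+\vv)$ add up to $\cc_1$, so \eqref{eq:action} and \eqref{eq:kernel} give
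\[
\delta'\dd=(\cc_1,\ \cc_2,\ \cc_3,\ \delta\cc_1+\cc_1+\cc_2+\cc_3)=\cc.\qedhere
\]
\end{proof}

\subsection{Doubling of the distance}

\begin{prop}\label{prop:dist}
If $K(\delta)>0$, then $D(\delta')=2D(\delta)$.
\end{prop}

\begin{proof}
Let $\cc\in\Ker\delta'\setminus\im\delta'$. Then $\Phi(\cc)\neq0$ and, exchanging the indices $2$ and $3$ if necessary, we have $[\cc_1+\cc_2]\neq0$. By \eqref{eq:kernel}, the word $\cc_3+\cc_4=\cc_1+\cc_2+\delta\cc_1$ lies in the same nonzero class. Thus
$$
\wt(\cc)\geq\wt(\cc_1+\cc_2)+\wt(\cc_3+\cc_4)\geq 2D(\delta).
$$
If $\uu\in\Ker\delta\setminus\im\delta$ has weight $D(\delta)$, the bound is attained by $(0,\uu,0,\uu)\in\Ker\delta'$, whose image under $\Phi$ is $([\uu],0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The length is $\#G_n=2^n$. Since $\pi_1=X_1+X_1=0$, we have $K(\pi_1)=2$ and $D(\pi_1)=1$. For odd $n$, the element $\delta=p\,\pi_n$ defines $Q_n$, and by \eqref{eq:key} the element $\delta'=p\,\pi_{n+2}$ defines $Q_{n+2}$. By Propositions~\ref{prop:dim} and~\ref{prop:dist}, both $K$ and $D$ double from $n$ to $n+2$.
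\end{proof}

\section{Other classical codes}\label{sec:other}

Passing from $Q_n$ to $Q_{n+2}$ amounts to writing one coordinate of the repetition code three times. This operation has the same effect on every classical code.

\begin{cor}\label{cor:triple}
Let $C$ be a binary linear code of even length $\ell$ whose Quantum code has parameters $[[N,K,D]]$ with $K>0$. Then the Quantum code of
$$
C':=\{(x_1,\dots,x_{\ell-1},x_\ell,x_\ell,x_\ell):x\in C\}
$$
has parameters $[[4N,2K,2D]]$.
\end{cor}

\begin{proof}
Let $s_1,\dots,s_{\ell-1},p\in G$ be the columns of a full-rank parity-check matrix of $C$, and let $\pi$ be their sum in $\F_2[G]$. Consider the family $s_1,\dots,s_{\ell-1},pa,pb,pab$ in $G'$. Its last three members have product $p$, so it generates $G'$, and any relation involves all three of them or none. It is therefore the family of columns of a full-rank parity-check matrix of $C'$. Its sum $\pi'$ satisfies $p\pi'=p\pi+1+a+b+ab$, so Propositions~\ref{prop:dim} and~\ref{prop:dist} apply to $\delta=p\pi$.
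\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item The proof describes the encoded qubits explicitly. For $\uu\in\Ker\delta$, the map $\Phi$ sends $\uu(1+b)$ to $([\uu],0)$ and $\uu(1+a)$ to $(0,[\uu])$. By induction, for $n=2m+1$, the classes of the words
$$
X_1^{\varepsilon}\prod_{j=1}^{m}\bigl(1+X_1\cdots X_{2j-1}X_{i_j}\bigr),\qquad \varepsilon\in\{0,1\},\quad i_j\in\{2j,2j+1\},
$$
form a basis of $H(\pi_n)$. The support of each is an affine subspace of dimension $m$, so each has the minimum weight $2^m$.

\item The shorter code noted in \cite{CDZ13} can be read off from the same element $p\,\pi_n$. All its monomials lie in the subgroup $E\subset G_n$ of monomials of even degree, so it acts separately and identically on the words supported by $E$ and by $X_1E$. Thus $Q_n$ consists of two copies of a $[[2^{n-1},2^{\frac{n-1}{2}},2^{\frac{n-1}{2}}]]$ code.

\item It is conjectured in \cite{CDZ13} that the Quantum distance is always exponential in the classical one. Corollary~\ref{cor:triple} gives no information on a classical code in which no coordinate is repeated, and this conjecture is not addressed by our method.
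\end{itemize}

\end{document}
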